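# Approximate Capacities of Bosonic Gaussian Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classical, quantum, private and two-way capacities of every multimode bosonic Gaussian channel to within three bits per output mode. The guarantee is independent of the gains, the noise correlations and the input power. The same method shows that Gaussian entanglement is reversible up to a constant per mode. It also shows that, in lossy optical relay networks, quantize-map-and-forward with lasers and heterodyne receivers is within a constant of the best quantum strategy.

## I. Introduction

Bosonic Gaussian channels describe fibres, free-space links and amplifiers at the quantum level, and their capacities have been sought since the work of Holevo and Werner [2]. The classical capacity is known for phase-insensitive channels [3] and, very recently, for all single-mode channels [4]. The quantum and two-way capacities are known for pure loss and ideal amplification [5], [6], but are open even for one thermal attenuator (see [7], [8] for recent progress). Constant-gap bounds exist for single-mode phase-insensitive channels [9]–[11]. They do not extend to many modes, because a general Gaussian channel does not split into single-mode channels [12], and because two Gaussian channels of zero quantum capacity can have positive capacity together [13]. For a general Gaussian channel, to our knowledge, no computable approximation with a guaranteed error is known. Outside the Gaussian class, the private capacity can be arbitrarily large while the quantum capacity stays below one bit [14].

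In this paper we give such an approximation for all Gaussian channels. One explicit matrix determines all five capacities to within a constant per mode. Consequently, entangled inputs add at most a constant per mode to the classical rate. Likewise, privacy and two-way assistance are worth at most a constant per mode over the coherent information of a Gaussian input.

Our constant-gap goal comes from the analysis of classical relay networks by Avestimehr, Diggavi and Tse [1], and our method resembles theirs. Their relays quantize at the noise level, which costs a bounded number of bits whatever the gains are. In a quantum system the observables to be quantized do not commute. We show that their commutators are always bounded by the noise level, so that noise-level quantization remains possible at bounded cost. Applied to a reference system, the quantizer gives a code. Applied to the environment, it gives a converse. The role that deterministic networks play in [1] is played here by stabilizer states, whose entanglement is given exactly by a rank [15].

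The spectrum we use was introduced as a measure of steering in [16] and studied further in [17]. The closest results on states that we know are a comparison of entanglement measures for two modes [18], and a constant bound per mode on the entanglement of formation of extendible Gaussian states [19].

## II. Problem statement and main results

Logarithms are to base 2. Let
$$g(x)=(x+1)\log(x+1)-x\log x,\qquad f(x)=\begin{cases}\log(2x/e),&x\ge e/2,\\0,&\text{otherwise.}\end{cases}$$

A system of $n$ modes has quadratures $r=(q_1,p_1,\dots,q_n,p_n)$ with $[r_j,r_k]=iJ_{jk}$. Covariance matrices are normalized so that the vacuum has covariance $I$. A real symmetric $V$ is the covariance of a state if and only if $V+iJ\ge0$. We then call $V$ *valid*. Valid matrices are positive definite.

The symplectic eigenvalues $\nu_1\le\dots\le\nu_n$ of a matrix $W>0$ are defined by requiring that $\pm1/\nu_j$ be the eigenvalues of $iJW^{-1}$. They are monotone in $W$. By Williamson's theorem, a symplectic change of coordinates, realized by a Gaussian unitary, brings $W$ to $\bigoplus_j\nu_jI_2$. The Gaussian state with covariance $V$ has entropy $S(V)=\sum_jg((\nu_j(V)-1)/2)$.

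A Gaussian channel from $m$ modes $A$ to $n$ modes $B$ acts on covariances as
$$V\mapsto XVX^T+Y,\qquad Y+iJ-iXJX^T\ge0 .$$
The input obeys the average power constraint $\sum_{j=1}^m\omega_j\langle a_j^\dagger a_j\rangle\le\mathcal E$, where $\omega_j,\mathcal E>0$. Every positive definite quadratic constraint takes this form after a Gaussian unitary is absorbed into $X$. Let $\mathcal V$ be the compact set of covariances of the zero-mean states that satisfy the constraint.

We write $C$, $Q$ and $P$ for the unassisted classical, quantum and private capacities. We write $Q_2$ and $K$ for the quantum and secret-key capacities with unlimited two-way public communication. They satisfy $Q\le P\le K$ and $Q\le Q_2\le K$.

For a valid $V$, let $\nu_1,\dots,\nu_n$ be the symplectic eigenvalues of
$$Z(V)=Y+XJV^{-1}J^TX^T, \tag{1}$$
and define
$$\overline Q(V)=\sum_{j=1}^ng(1/\nu_j),\qquad \overline C(V)=S(XVX^T+Y)-\sum_{j=1}^nf(\nu_j). \tag{2}$$
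Let $\overline Q$ and $\overline C$ be their maxima over $\mathcal V$. Our main result is the following.

**Theorem 2.1.** *For every Gaussian channel and every power constraint,*
$$\overline Q-3n\le Q\le K\le\overline Q,\qquad \overline C-2.32\,n\le C\le\overline C. \tag{3}$$
*Moreover, the equal-power input $V^*=\bigoplus_j\big(1+\frac{2\mathcal E}{m\omega_j}\big)I_2$ satisfies*
$$0\le\overline Q-\overline Q(V^*)\le1.6\,m,\qquad 0\le\overline C-\overline C(V^*)\le3.2\,m+0.45\,n. \tag{4}$$

Thus all five capacities have closed-form approximations. A gap linear in $n$ is unavoidable in the first bound: $n$ pure-loss modes of transmissivity $1/2$ have $Q=0$, while $K\to n$ as the power grows [5], [6]. We do not find the exact capacities. As in [1], the result is informative when the capacities are large compared with the number of modes. For the special channels in [3]–[11], sharper results are known.

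The proof passes through a statement about states. Let $E_D$ be the distillable entanglement and $E_F$ the entanglement of formation.

**Theorem 2.2.** *Consider a Gaussian state of $AB$ with covariance $\Gamma$, where $B$ has $n$ modes. Let $\nu_j$ be the symplectic eigenvalues of $\Gamma_B-\Gamma_{BA}\Gamma_A^{-1}\Gamma_{AB}$. Then*
$$\sum_jf(1/\nu_j)\le E_D,\qquad E_F\le\sum_jg(1/\nu_j).$$
*In particular, $E_F-E_D\le2.32\,n$.*

Finally, consider an optical relay network with $N$ nodes, among them a source and a destination. In each use, node $i$ emits a mode $a_i$ and then receives a mode $b_i$, where
$$b=Ha+(I-HH^\dagger)^{1/2}u+w,\qquad\|H\|^2\le\eta<1. \tag{5}$$
The modes $u$ are in the vacuum, and the $w_j\sim\mathcal{CN}(0,\sigma_j^2)$ are independent classical noises. Node $i$ emits at most $\bar n_i$ photons per use on average. The nodes may have quantum memories, perform any local operation, and share any entanglement in advance. Let $C_{\rm net}$ be the capacity for classical messages.

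Put $G_{ji}=H_{ji}\sqrt{\bar n_i/(1+\sigma_j^2)}$. A cut $\Omega$ is a set of nodes containing the source but not the destination. Let $G_\Omega$ be the block of $G$ with columns in $\Omega$ and rows in $\Omega^c$, and set
$$C_0=\min_\Omega\log\det(I+G_\Omega G_\Omega^\dagger).$$

**Theorem 2.3.** *For every network of the form (5),*
$$C_0-N\le C_{\rm net}\le C_0+N\Big(2+\log\frac1{1-\eta}\Big).$$
*The lower bound uses only coherent states, heterodyne detection and classical relays.*

The dependence on $\eta$ is necessary. One pure-loss link with shared entanglement has capacity $g(\bar n)+g(\eta\bar n)-g((1-\eta)\bar n)$ [2], which exceeds $C_0$ by $\log\frac e{1-\eta}$ in the limit $\bar n\to\infty$.

### A. Examples

The first two examples show that familiar strategies and bounds can be arbitrarily loose. Both use the channel with $X=I_2$ and $Y=\mathrm{diag}(0,v)$ under the constraint $\operatorname{tr}V\le2v$, with $v$ large.

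*1) Coherent-state signalling.* A coherent state produces output entropy $S(\mathrm{diag}(1,1+v))=\frac12\log v+O(1)$. The largest possible output entropy is $\log v+O(1)$. Coherent states therefore carry at most $\frac12\log v+O(1)$ bits. However, $Z(vI)$ has $\nu=\sqrt{1+v^{-2}}$, so Theorem 2.1 gives $C=\log v+O(1)$.

*2) Bounds that ignore the power.* For one mode, $JV^{-1}J^T=V/\det V$. Hence every $V\in\mathcal V$ satisfies
$$\nu^2=\det Z(V)\ge vV_{qq}/\det V\ge v/V_{pp}\ge1/2,$$
and $K\le g(\sqrt2)<2.4$. Without the constraint, $\nu$ can be made arbitrarily small and $Q$ is infinite. So every bound that holds at unlimited power, including those of [2] and [6], is infinite here.

*3) Superactivation.* Suppose $Y>0$ and let $\mathcal E\to\infty$. Since $Z(V)\ge Y$ and $Z(tI)\to Y$, we get $\overline Q\to\sum_jg(1/\nu_j(Y))$. This expression is additive over parallel channels. Therefore
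$$Q(\Phi_1\otimes\Phi_2)\le Q(\Phi_1)+Q(\Phi_2)+3(n_1+n_2),$$
which bounds the effect found in [13].

### B. Proof strategy

Section III constructs the quantizer and proves Theorem 2.2. Section IV applies the same lemmas to the joint state of the reference, the output and the environment of a channel, and proves Theorem 2.1. Section V applies them to each cut of a network. We use the following published facts.

- **(F1)** Among all states with a given covariance, the Gaussian state maximizes both the entropy and the conditional entropy [20], [21].
- **(F2)** A Gaussian channel has a Gaussian isometric extension $A\to BE$, where $E$ has finitely many modes [22].
- **(F3)** $C$ is the limit of $1/k$ times the largest Holevo information of $k$ uses, over ensembles of average energy at most $k\mathcal E$. It is at least the value for $k=1$ [20].
- **(F4)** $Q\ge-S(R|B)$ for every pure input on $RA$ that obeys the power constraint [23].
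- **(F5)** $K\le\sup E_{sq}(R;B)$ over the same inputs. Here $E_{sq}(R;B)$ is the infimum of $\frac12I(R;B|M)$ over extensions $M$ of the output state [24], [25].
- **(F6)** A state of finite energy on $FG$ has $E_D\ge-S(F|G)$ [26], [6].

States with finite second moments have finite entropy, so the usual entropy inequalities apply to them.

## III. Gaussian states

### A. Quantization

Let $F$ and $G$ be two systems in any state, not necessarily Gaussian, with finite covariance $\Gamma$. The best linear prediction of $r_F$ from $r_G$ is $Lr_G$, where $L=\Gamma_{FG}\Gamma_G^{-1}$. The prediction error has covariance
$$W_{F|G}=\Gamma_F-\Gamma_{FG}\Gamma_G^{-1}\Gamma_{GF}.$$
This matrix is our noise level. Denote its symplectic eigenvalues by $\nu_j(F|G)$, and choose coordinates on $F$ in which $W=W_{F|G}=\bigoplus_j\nu_j(F|G)I_2$.

The components of $Lr_G$ cannot be measured together, because their commutator matrix $J'=LJ_GL^T$ is in general nonzero. However, the error $r_F-Lr_G$ has commutator matrix $J_F+J'$, so the uncertainty relation gives $W\pm i(J_F+J')\ge0$. Adding $I\mp iJ_F\ge0$, we obtain
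$$W+I\pm iJ'\ge0. \tag{6}$$
So the commutators are bounded by $W+I$, however large $L$ may be.

Our quantizer measures $Lr_G$ with added noise of covariance $W+I$, which (6) permits, and rounds the outcome to a fine grid. Given the outcome, the remaining uncertainty in $r_F$ has covariance about $2W+I$. The following lemma is proved in Appendix A.

**Lemma 3.1 (quantization).** *For every $\epsilon>0$ there is a measurement on $G$, with a discrete outcome $M$, such that*
$$S(F|M)\le\sum_jg\big(\nu_j(F|G)\big)+\epsilon .$$

### B. Proof illustration

Consider a pure-loss channel with output $b=\sqrt\eta\,a+\sqrt{1-\eta}\,u$ and environment $u'=\sqrt\eta\,u-\sqrt{1-\eta}\,a$. Put $s=1/(1-\eta)$. Then
$$b+\sqrt{s-1}\,u'=\sqrt s\,u .$$
The environment can therefore predict the output with error covariance $sI$, whatever the input state and its power.

Now treat the environment as a relay that quantizes its prediction. Given the quantized value, the output has covariance at most $(2s+1)I$, and so entropy at most $g(s)$. It cannot share more entanglement than that with the sender, and (F5) gives $K\le g(s)$. The true value at unlimited power is $\log s$ [6], and $g(s)-\log s\le2$ for $s\ge1$. The argument used only second moments, which is why it extends to every channel.

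### C. Proof for Gaussian states

We need three more lemmas, proved in Appendix B.

**Lemma 3.2.** *Consider any state of $FG$ with finite covariance $\Gamma$, where $F$ has $k$ modes. Then*
$$S(F|G)\le\tfrac12\log\det W_{F|G}+k\log(e/2). \tag{7}$$
*In coordinates where $W_{F|G}$ is diagonal as above, let $F_1$ consist of the modes with $\nu_j(F|G)<2/e$. Then*
$$-S(F_1|G)\ge\sum_jf\big(1/\nu_j(F|G)\big). \tag{8}$$

**Lemma 3.3 (see also [17]).** *In a pure Gaussian state of $FGE$, we have $W_{F|E}=JW_{F|G}^{-1}J^T$. Hence the numbers $\nu_j(F|E)$ are the reciprocals of the numbers $\nu_j(F|G)$.*

**Lemma 3.4.** *For $x\ge0$, we have $g(x)-f(x)<2.32$ and $g(x)-f(x-1)<3$.*

*Proof of Theorem 2.2.* Here $\nu_j=\nu_j(B|A)$. The bound on $E_D$ follows from (8) and (F6), since the modes of $B$ outside $B_1$ can be discarded locally.

For the bound on $E_F$, take a Gaussian purification on $ABE$ and quantize $E$. The outcomes $x$ decompose the state as $\sum_xp_x\rho_x$. By concavity of entropy, the spectral decomposition of $\rho_x$ has average entanglement at most $S(B)_{\rho_x}$. Lemmas 3.1 and 3.3 then give
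$$E_F\le S(B|M)\le\sum_jg(1/\nu_j)+\epsilon .$$
Let $\epsilon\to0$. The bound on $E_F-E_D$ follows from Lemma 3.4. ∎

## IV. Proof for general channels

Fix a valid $V$. Purify the zero-mean Gaussian input of covariance $V$ with a Gaussian reference $R$, and apply the isometry (F2). The result is a pure Gaussian state of $RBE$.

Lemma 3.3, applied to $AR$ with an empty third system, gives $W_{A|R}=JV^{-1}J^T$. Since $W_{B|R}=XW_{A|R}X^T+Y$, we obtain
$$W_{B|R}=Z(V),\qquad\{\nu_j(B|E)\}_j=\{1/\nu_j\}_j, \tag{9}$$
where the $\nu_j$ are those in (2). The covariance of $BE$ depends on the input only through $V$. So the second relation in (9) also holds for every non-Gaussian input with covariance $V$.

### A. Quantum, private and two-way capacities

For the converse, take any pure input on $RA$ that obeys the power constraint. Its covariance $V$ on $A$ lies in $\mathcal V$, since removing the mean can only lower the energy. Quantize $E$. The outcome $M$ is a classical extension of the state of $RB$, so Lemma 3.1 and (9) give
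$$E_{sq}(R;B)\le\tfrac12I(R;B|M)\le S(B|M)\le\overline Q(V)+\epsilon .$$
By (F5), $K\le\overline Q$.

For achievability we must predict the reference from the output, whereas (9) concerns the opposite direction. The next lemma, proved in Appendix C, compares the two.

**Lemma 4.1.** *If $\nu_j(F|G)<1$, then $G$ has at least $j$ modes and*
$$1/\nu_j(G|F)\ge1/\nu_j(F|G)-1 .$$

Fix $V\in\mathcal V$ and return to the Gaussian state of $RBE$. Let $R_1$ be the modes of $R$ selected in Lemma 3.2 for the pair $(R,B)$, and let $k$ be their number. By Williamson's theorem, the covariance of $R_1A$ dominates the covariance $\Gamma'$ of some pure Gaussian state. The $A$ block of $\Gamma'$ is at most $V$, so this state obeys the power constraint.

Use $\Gamma'$ as the input. The covariance of $R_1B$ can only decrease. Since Schur complements are monotone, $W_{R_1|B}$ can only decrease as well. By (F4) and (7),
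$$Q\ge-\tfrac12\log\det W_{R_1|B}-k\log\frac e2=\sum_jf\big(1/\nu_j(R|B)\big),$$
where the right side refers to the original state. Lemmas 4.1 and 3.4 now give
$$Q\ge\sum_{j=1}^nf(1/\nu_j-1)\ge\overline Q(V)-3n .$$
This proves the first half of (3).

### B. Classical capacity

For achievability, fix $V\in\mathcal V$ and quantize $R$. Each outcome leaves a state on $A$, and the average of these states is the Gaussian state with covariance $V$. Messages are mapped at random to sequences of these states. By (F3), Lemma 3.1, (9) and Lemma 3.4,
$$C\ge S(B)-S(B|M)\ge S(XVX^T+Y)-\sum_jg(\nu_j)-\epsilon\ge\overline C(V)-2.32\,n-\epsilon .$$

For the converse, we follow [27] in viewing output entropy as entanglement between the output and the environment. Consider an ensemble $\{p_x,\psi_x\}$ for $k$ uses, with average state $\rho$ of energy at most $k\mathcal E$. The $\psi_x$ may be entangled across uses. We may assume that they are pure, since refining an ensemble does not lower its Holevo information.

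Let $\bar\rho$ be the average of the $k$ single-use marginals of $\rho$, and let $V\in\mathcal V$ be its covariance. Let $B_1$ be the modes selected in Lemma 3.2 for the pair $(B,E)$ under the input $\bar\rho$. For each $x$ the state of $B^kE^k$ is pure, so
$$S(B^k)_x=S(E^k)_x\ge-S(B_1^k|E^k)_x .$$
Conditional entropy is concave and subadditive. Together with (8) and (9), this gives
$$\begin{aligned}\sum_xp_xS(B^k)_x&\ge-S(B_1^k|E^k)_\rho\ge-\sum_{t=1}^kS(B_{1,t}|E_t)_\rho\\&\ge-k\,S(B_1|E)_{\bar\rho}\ge k\sum_jf(\nu_j).\end{aligned}$$
Also, subadditivity, concavity and (F1) give
$$S(B^k)_\rho\le k\,S(B)_{\bar\rho}\le k\,S(XVX^T+Y).$$
The Holevo information is therefore at most $k\,\overline C(V)$, and (F3) gives $C\le\overline C$. This proves the second half of (3).

It remains to compare the best input with the equal-power input. The following counterpart of the beam-forming lemma of [1] is proved in Appendix D, and it completes the proof of Theorem 2.1.

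**Lemma 4.2.** *The input $V^*$ lies in $\mathcal V$. For every $V\in\mathcal V$,*
$$\overline Q(V)\le\overline Q(V^*)+m\log3,\qquad\overline C(V)\le\overline C(V^*)+2m\log3+n\log(e/2).$$

## V. Proof for relay networks

With coherent-state inputs $x$ and heterodyne detection, (5) becomes the classical network $y=Hx+z$ with independent noises $z_j\sim\mathcal{CN}(0,1+\sigma_j^2)$. Let the relays quantize at the noise level and map at random, as in [1]. By the noisy network coding theorem [28], this achieves all rates below
$$\min_\Omega\Big[\log\det\big(I+\tfrac12G_\Omega G_\Omega^\dagger\big)-|\Omega|\Big]\ge C_0-N .$$

For the converse, fix a cut $\Omega$ and let $d=|\Omega^c|$. Take the rows of (5) indexed by $\Omega^c$ and write them as
$$b_{\Omega^c}=H_1a_\Omega+H_2a_{\Omega^c}+H_3u+w_{\Omega^c},\qquad\sum_{l=1}^3H_lH_l^\dagger=I .$$
Here $H_3H_3^\dagger$ is a principal submatrix of $I-HH^\dagger$, so $H_3H_3^\dagger\ge(1-\eta)I$. Put
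$$T=(I-H_2H_2^\dagger)^{-1/2},\qquad c=T(H_1a_\Omega+H_3u+w_{\Omega^c}).$$
The components of $c$ are $d$ canonical modes. They are the output of a Gaussian channel whose input is $a_\Omega$ alone. Since $b_{\Omega^c}=H_2a_{\Omega^c}+T^{-1}c$, the nodes in $\Omega^c$ could produce their received modes from $c$ and $a_{\Omega^c}$ with an interferometer.

We now argue as in the feedback converse of [29]. Let $\Theta$ be the message, and let $F$ be everything held by $\Omega^c$ just before a given use, including $a_{\Omega^c}$. Initially $I(\Theta;F)=0$. One use increases this quantity by at most
$$I(\Theta;Fc)-I(\Theta;F)\le I(\Theta F;c)\le I(R;c)=S(c)+S(c|E), \tag{10}$$
where $R$ purifies $a_\Omega$ and $E$ is the environment of the channel $a_\Omega\to c$.

Let $\Lambda_{ij}=\langle a_j^\dagger a_i\rangle$ for $i,j\in\Omega$, and let $\Sigma=\mathrm{diag}(\sigma_j^2)_{j\in\Omega^c}$. The photon-number matrix of $c$ is $\Pi=T(H_1\Lambda H_1^\dagger+\Sigma)T$. Diagonalize $\Pi$ with an interferometer. Using $g(x)\le\log(1+x)+\log e$ and $T^{-2}\le I$, we get
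$$S(c)\le\log\det(I+\Pi)+d\log e\le\log\det\big[T(I+\Sigma+H_1\Lambda H_1^\dagger)T\big]+d\log e .$$

The noise matrix $Y$ of the channel $a_\Omega\to c$ is the real form of the Hermitian matrix
$$T(H_3H_3^\dagger+2\Sigma)T\ge(1-\eta)\,T(I+\Sigma)T .$$
By (7), (9) and $Z\ge Y$,
$$S(c|E)\le-\log\det\big[(1-\eta)\,T(I+\Sigma)T\big]+d\log(e/2).$$
When we add the two bounds, the factors $T$ cancel. Hence (10) is at most
$$\log\det\big(I+(I+\Sigma)^{-1}H_1\Lambda H_1^\dagger\big)+d\Big(2+\log\frac1{1-\eta}\Big).$$

This bound is concave in $\Lambda$, so we may replace $\Lambda$ by its time average. The first term then equals $\log\det(I+G_\Omega\Lambda'G_\Omega^\dagger)$ for some $\Lambda'\ge0$ with diagonal entries at most 1. By (12) in Appendix D and Hadamard's inequality, it is at most
$$\log\det(I+G_\Omega G_\Omega^\dagger)+\log\det(I+\Lambda')\le\log\det(I+G_\Omega G_\Omega^\dagger)+|\Omega| .$$
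Summing over the uses, applying Fano's inequality and choosing the minimizing cut proves Theorem 2.3. ∎

## Appendix A: Proof of Lemma 3.1

We construct the standard noisy joint measurement of quadratures [20]. Put $W'=W+I$. By (6), the real antisymmetric matrix $W'^{-1/2}J'W'^{-1/2}$ has norm at most 1. It therefore equals $O(\bigoplus_j\kappa_jJ_2)O^T$, where $O$ is orthogonal, $J_2$ is the one-mode symplectic form, and $|\kappa_j|\le1$.

For each $j$, take two ancillary vacuum modes $(q,p)$ and $(q',p')$. Choose real $\alpha,\beta$ with $\alpha^2+\beta^2=1$ and $\alpha^2-\beta^2=\kappa_j$. The pair
$$(\alpha q+\beta q',\;-\alpha p+\beta p')$$
has covariance $I_2$ and commutator matrix $-\kappa_jJ_2$. Stack these pairs and multiply by $W'^{1/2}O$. This gives a vector $z$ of ancillary observables with covariance $W'$ and commutator matrix $-J'$.

The components of $M_0=Lr_G+z$ now commute, so they can be measured jointly. Since the ancilla is independent of $FG$, the vector $r_F-M_0$ has covariance $W+W'=2W+I$.

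Let $M$ be $M_0$ rounded to a grid of spacing $\delta$. Each component of the rounding error is at most $\delta$ in magnitude. By the Cauchy–Schwarz inequality, the covariance of $r_F-M$ tends to $2W+I$ as $\delta\to0$.

On outcome $x$, displace $F$ by $-x$. This does not change the entropy of the conditional state. The average of the displaced states has the covariance of $r_F-M$. By concavity and (F1),
$$S(F|M)\le S(2W+I)+o(1)=\sum_jg\big(\nu_j(F|G)\big)+o(1).\qquad∎$$

## Appendix B: Proofs of Lemmas 3.2–3.4

*Proof of Lemma 3.2.* By (F1) we may assume that the state is Gaussian. Let $\varphi(x)=g((x-1)/2)-\log x$ for $x\ge1$. Then $\varphi(1)=0$ and $\varphi(\infty)=\log(e/2)$. Also $\varphi$ is increasing, because $\varphi'(x)\ln2=\operatorname{artanh}(1/x)-1/x\ge0$. For every valid $V$,
$$S(V)=\tfrac12\log\det V+\sum_j\varphi(\nu_j(V)). \tag{11}$$

The number $1/\nu_j(\Gamma)$ is the $j$-th largest eigenvalue of the Hermitian form $iJ$ relative to the form $\Gamma$. By the Courant–Fischer theorem, restricting both forms to the coordinates of $G$ cannot increase it. So $\nu_j(\Gamma)\le\nu_j(\Gamma_G)$ for every $j$ up to the number of modes of $G$. This is the interlacing property of [30]. It follows that
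$$\sum_j\varphi(\nu_j(\Gamma))\le\sum_j\varphi(\nu_j(\Gamma_G))+k\log(e/2).$$
Since $\det\Gamma=\det\Gamma_G\det W_{F|G}$, subtracting (11) for $\Gamma_G$ from (11) for $\Gamma$ gives (7).

The matrix $W_{F_1|G}$ is the block of $W_{F|G}$ belonging to $F_1$. Applying (7) to $F_1$ gives (8). ∎

*Proof of Lemma 3.3.* A pure covariance satisfies $\Gamma^{-1}=J\Gamma J^T$, and $J$ is block diagonal over $F$, $G$ and $E$. By block inversion,
$$W_{FG|E}=\big[(\Gamma^{-1})_{FG}\big]^{-1}=J\big(\Gamma_{[FG]}\big)^{-1}J^T,$$
where $(\Gamma^{-1})_{FG}$ and $\Gamma_{[FG]}$ denote the principal blocks on the joint system $FG$. Take the $F$ block of both sides. On the left it is $W_{F|E}$. On the right it is $JW_{F|G}^{-1}J^T$, again by block inversion. Writing $W_{F|G}$ in Williamson form shows that the symplectic eigenvalues are inverted. ∎

*Proof of Lemma 3.4.* The function $g$ is increasing, while $g(x)-\log x=(1+x)\log(1+1/x)$ is decreasing. So $g(x)-f(x)$ is largest at $x=e/2$, where it equals $g(e/2)=2.319\ldots$

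For $x>1$, the function $\log(x/(x-1))$ is also decreasing. So $g(x)-f(x-1)$ is largest at $x=1+e/2$, where it equals $g(1+e/2)=2.95\ldots$ ∎

## Appendix C: Proof of Lemma 4.1

Define the Hermitian matrices
$$\Delta_F=\Gamma^{-1/2}(iJ_F\oplus0)\Gamma^{-1/2},\qquad\Delta_G=\Gamma^{-1/2}(0\oplus iJ_G)\Gamma^{-1/2}.$$
The $F$ block of $\Gamma^{-1}$ is $W_{F|G}^{-1}$. So the nonzero eigenvalues of $\Delta_F$ are those of $iJ_FW_{F|G}^{-1}$, namely $\pm1/\nu_j(F|G)$. Likewise, the nonzero eigenvalues of $\Delta_G$ are $\pm1/\nu_j(G|F)$.

Since $\Gamma\pm iJ\ge0$, we have $\|\Delta_F+\Delta_G\|\le1$. Hence $\Delta_G\ge-\Delta_F-I$. By Weyl's inequality, the $j$-th largest eigenvalue of $\Delta_G$ is at least $1/\nu_j(F|G)-1$. This number is positive by assumption, so that eigenvalue is $1/\nu_j(G|F)$. ∎

## Appendix D: Proof of Lemma 4.2

We first note a determinant inequality, valid for real or complex matrices. Let $0<U_1\le U_2$ and $Y\ge0$, and suppose $D=XU_1X^\dagger+Y>0$. Then
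$$\frac{\det(XU_2X^\dagger+Y)}{\det(XU_1X^\dagger+Y)}\le\frac{\det U_2}{\det U_1}. \tag{12}$$
Indeed, the left side equals $\det(I+(U_2-U_1)X^\dagger D^{-1}X)$. Since $D\ge XU_1X^\dagger$, we have $X^\dagger D^{-1}X\le U_1^{-1}$, which gives (12).

Let $x_j^*=2\mathcal E/(m\omega_j)$. The input $V^*$ has $x_j^*/2$ photons in mode $j$, so it meets the power constraint with equality. For $V\in\mathcal V$, write the trace of its $j$-th diagonal block as $2(1+x_j)$. Then $x_j\ge0$ and $\sum_jx_j/x_j^*\le m$. Hence
$$\operatorname{tr}(V^{*-1}V)=2\sum_j\frac{1+x_j}{1+x_j^*}\le2\sum_j\Big(1+\frac{x_j}{x_j^*}\Big)\le4m .$$
Put $U=V+V^*$. The inequality of arithmetic and geometric means gives $\det U/\det V^*\le3^{2m}$. Both functions in (2) are nondecreasing in their matrix argument, so it suffices to bound them at $U$.

We have $Z(U)\le Z(V^*)$. Applying (12) to $JU^{-1}J^T\le JV^{*-1}J^T$ gives
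$$\sum_j\log\frac{\nu_j(Z(V^*))}{\nu_j(Z(U))}\le m\log3,$$
and every term on the left is nonnegative. Multiplying the argument of $f$ or $g$ by $t\ge1$ raises its value by at most $\log t$. For $g$ this holds because $x\ln(1+1/x)\le1$. Therefore $\overline Q(U)\le\overline Q(V^*)+m\log3$, and the sum subtracted in $\overline C$ decreases by at most $m\log3$.

Finally, (11) and (12) give
$$S(XUX^T+Y)\le S(XV^*X^T+Y)+m\log3+n\log(e/2).$$
Adding the last two estimates proves the bound on $\overline C(V)$. ∎

## References

[1] A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Approximate capacity of Gaussian relay networks," arXiv:0802.3535, 2008.

[2] A. S. Holevo and R. F. Werner, "Evaluating capacities of bosonic Gaussian channels," *Phys. Rev. A* 63, 032312, 2001.

[3] V. Giovannetti, A. S. Holevo and R. García-Patrón, "A solution of Gaussian optimizer conjecture for quantum channels," *Commun. Math. Phys.* 334, 2015.

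[4] G. Adesso, L. Lami and V. Giovannetti, "Classical capacity of single-mode bosonic Gaussian channels," arXiv:2610.22308, 2026.

[5] M. M. Wolf, D. Pérez-García and G. Giedke, "Quantum capacities of bosonic channels," *Phys. Rev. Lett.* 98, 130501, 2007.

[6] S. Pirandola, R. Laurenza, C. Ottaviani and L. Banchi, "Fundamental limits of repeaterless quantum communications," *Nat. Commun.* 8, 15043, 2017.

[7] F. A. Mele, G. Catalano, M. Fanizza, V. Giovannetti and L. Lami, "Bosonic quantum communication beyond the thermal threshold," arXiv:2607.27449, 2026.

[8] M. Barber and S. Pirandola, "PPT-assisted capacities of bosonic Gaussian channels," arXiv:2610.26783, 2026.

[9] R. König and G. Smith, "Classical capacity of quantum thermal noise channels to within 1.45 bits," *Phys. Rev. Lett.* 110, 040501, 2013.

[10] K. Sharma, M. M. Wilde, S. Adhikari and M. Takeoka, "Bounding the energy-constrained quantum and private capacities of phase-insensitive bosonic Gaussian channels," *New J. Phys.* 20, 063025, 2018.

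[11] M. Rosati, A. Mari and V. Giovannetti, "Narrow bounds for the quantum capacity of thermal attenuators," *Nat. Commun.* 9, 4339, 2018.

[12] M. M. Wolf, "Not-so-normal mode decomposition," *Phys. Rev. Lett.* 100, 070505, 2008.

[13] G. Smith, J. A. Smolin and J. Yard, "Quantum communication with Gaussian channels of zero quantum capacity," *Nat. Photonics* 5, 2011.

[14] D. Leung, K. Li, G. Smith and J. A. Smolin, "Maximal privacy without coherence," *Phys. Rev. Lett.* 113, 030502, 2014.

[15] S. Bravyi, D. Fattal and D. Gottesman, "GHZ extraction yield for multipartite stabilizer states," *J. Math. Phys.* 47, 062106, 2006.

[16] I. Kogias, A. R. Lee, S. Ragy and G. Adesso, "Quantification of Gaussian quantum steering," *Phys. Rev. Lett.* 114, 060403, 2015.

[17] L. Lami, C. Hirche, G. Adesso and A. Winter, "Schur complement inequalities for covariance matrices and monogamy of quantum correlations," *Phys. Rev. Lett.* 117, 220502, 2016.

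[18] G. Adesso and F. Illuminati, "Gaussian measures of entanglement versus negativities: Ordering of two-mode Gaussian states," *Phys. Rev. A* 72, 032334, 2005.

[19] L. Lami, S. Khatri, G. Adesso and M. M. Wilde, "Extendibility of bosonic Gaussian states," *Phys. Rev. Lett.* 123, 050501, 2019.

[20] A. S. Holevo, *Quantum Systems, Channels, Information*, 2nd ed., De Gruyter, 2019, Chs. 11–12.

[21] J. Eisert and M. M. Wolf, "Gaussian quantum channels," arXiv:quant-ph/0505151, 2005.

[22] F. Caruso, J. Eisert, V. Giovannetti and A. S. Holevo, "Multi-mode bosonic Gaussian channels," *New J. Phys.* 10, 083030, 2008.

[23] M. M. Wilde and H. Qi, "Energy-constrained private and quantum capacities of quantum channels," *IEEE Trans. Inf. Theory* 64, 2018.

[24] M. Takeoka, S. Guha and M. M. Wilde, "The squashed entanglement of a quantum channel," *IEEE Trans. Inf. Theory* 60, 2014.

[25] N. Davis, M. E. Shirokov and M. M. Wilde, "Energy-constrained two-way assisted private and quantum capacities of quantum channels," *Phys. Rev. A* 97, 062310, 2018.

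[26] I. Devetak and A. Winter, "Distillation of secret key and entanglement from quantum states," *Proc. R. Soc. A* 461, 2005.

[27] K. Matsumoto, T. Shimono and A. Winter, "Remarks on additivity of the Holevo channel capacity and of the entanglement of formation," *Commun. Math. Phys.* 246, 2004.

[28] S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory* 57, 2011.

[29] G. Bowen, "Quantum feedback channels," *IEEE Trans. Inf. Theory* 50, 2004.

[30] R. Bhatia and T. Jain, "On symplectic eigenvalues of positive definite matrices," *J. Math. Phys.* 56, 112201, 2015.
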